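\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\Alb}{\operatorname{Alb}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\wt}{\widetilde}

\title{Towers of surfaces of general type with maximal Picard number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Delsarte surface is birational to the pullback of a plane under an isogeny of algebraic tori. We study the compact analog, in which a fixed surface is pulled back under isogenies of an abelian variety, and give a criterion for all of the pullbacks to have maximal Picard number. For every $s\geq 2$ we obtain at least $(s-1)^3/84$ surfaces with geometric genus $s$, ample canonical class, maximal Albanese dimension, $K^2=8\chi$, and maximal Picard number. The criterion also gives smooth surfaces in abelian fivefolds, and log canonical hypersurfaces in weighted projective $3$-space, of general type with maximal Picard number and unbounded geometric genus.
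\end{abstract}

\maketitle

\section{Introduction}

On a smooth complex projective surface $S$, the classes of curves span a subspace of $H^{1,1}(S)$ whose dimension is the Picard number $\rho(S)$. The surface has \textit{maximal Picard number} if they span all of $H^{1,1}(S)$. Each independent class of curves is expected to impose $p_g(S)$ conditions on the moduli of $S$. Examples with large geometric genus are therefore hard to find, especially in general type; see Beauville's survey \cite{Beauville}.

Esser and Li \cite{EL} recently constructed a quasismooth weighted Delsarte surface with maximal Picard number in each positive geometric genus. Their surfaces are elliptic, as are the members of every other infinite sequence that they found, and they observe that Delsarte examples of general type appear to be sporadic. Infinite sequences of general type are known from two other constructions. Persson \cite{Persson} and Bin and Lorenzo \cite{BL23,BL24} use covers of rational surfaces with many rational double points, so that most of the Picard number comes from $(-2)$-curves. Arapura and Solapurkar \cite{AS} use fibrations whose Jacobians are isogenous to products of elliptic modular surfaces (see also \cite{Solapurkar}).

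Less is known when $S$ has \textit{maximal Albanese dimension}, meaning that its Albanese map is generically finite. The examples of this kind in \cite{Beauville} come from products of curves and from Fano surfaces of cubic threefolds, and their invariants are bounded. A product of two curves of positive genus has maximal Picard number only if both Jacobians are isogenous to powers of one elliptic curve with complex multiplication, and few such curves are known.

Our starting point is that a Delsarte surface is birational to the pullback of a plane in $(\C^*)^3$ under an isogeny \cite[Section 2.2]{EL}. In this paper we replace the torus by an abelian variety. The outcome is quite different: there are surfaces of general type \textit{all} of whose pullbacks have maximal Picard number.

The criterion behind this is a count of contracted curves. Given an elliptic curve $E$, we define an \textit{$E$-frame} on $S$ to be a finite set of smooth genus one curves on $S$, each isogenous to $E$, some integral combination of which has positive self-intersection.

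\begin{theorem}
\label{thm:criterion}
Let $E$ be an elliptic curve with complex multiplication, and let $S$ be a smooth projective surface with an $E$-frame. Let $f\colon S\to A$ be a nonconstant morphism to an abelian variety. Suppose that $f$ contracts $r$ irreducible curves whose intersection matrix is negative definite. Then
\[
r\leq 10\chi(\OO_S)-K_S^2.
\]
If equality holds, then for every isogeny $A'\to A$, every connected component of $S\times_A A'$ has maximal Picard number.
\end{theorem}

Both sides of the inequality are multiplied by the degree of the cover, so one computation on $S$ settles the whole tower. This replaces the analysis of Galois orbits of characters that is needed for each Delsarte surface. Our main application gives many examples of general type in every geometric genus $s\geq2$.

\begin{theorem}
\label{thm:main}
For every integer $s\geq 2$, there are at least $(s-1)^3/84$ pairwise non-isomorphic smooth projective surfaces $S$ with
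\[
p_g=s,\qquad q=2,\qquad K^2=8\chi=8(s-1),\qquad \rho=h^{1,1}=2s+2,
\]
which have maximal Albanese dimension, have ample canonical class, and contain no rational curves.
\end{theorem}

These surfaces are resolved double covers of abelian surfaces, branched along pullbacks of a configuration of four elliptic curves due to Hirzebruch \cite{Hirzebruch}. The surfaces with $s=2$ were constructed by Polizzi, Rito, and Roulleau \cite{PRR}, as examples with $\chi=1$ and $K^2=8$ that are not uniformized by the bidisk. What is new here is that maximality of the Picard number persists in all of their pullbacks. We know of no earlier surfaces of general type with maximal Picard number, maximal Albanese dimension, and unbounded geometric genus.

The Albanese map can even be an embedding. The next examples are \'etale covers of the Fano surface of the Fermat cubic threefold, whose own N\'eron--Severi group was computed by Roulleau \cite{Roulleau}.

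\begin{theorem}
\label{thm:fano}
For every positive integer $n$, there is a smooth surface of general type in an abelian fivefold with $\chi=6n$, $K^2=45n$, and maximal Picard number.
\end{theorem}

Finally, taking quotients of a third tower brings us back to weighted projective space.

\begin{theorem}
\label{thm:weighted}
For every positive integer $n$, there is a well-formed hypersurface of degree $12n^2$ in $\PP(1,1,1,6n^2)$, with singularities only of types $A_3$ and $\wt E_7$, whose minimal resolution is of general type, has maximal Picard number, and satisfies
\[
\chi=6n^4-3n^2+2,\qquad K^2=48n^4-60n^2+18.
\]
\end{theorem}

Here $K^2/\chi$ tends to $8$, while for Persson's double planes it tends to $4$. The points of type $\wt E_7$ are log canonical, but they are not quotient singularities. Thus we do not decide whether \textit{quasismooth} examples of general type can have unbounded geometric genus. Nor do we answer the question, recalled in \cite{EL}, of whether a smooth surface of degree at least $7$ in $\PP^3$ can have maximal Picard number.

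Section~\ref{sect:prelim} collects the background and the properties of $E$-frames. Section~\ref{sect:criterion} proves Theorem~\ref{thm:criterion}. In Section~\ref{sect:main}, we apply it to double covers of abelian surfaces and prove Theorem~\ref{thm:main}. Sections~\ref{sect:fano} and~\ref{sect:weighted} prove Theorems~\ref{thm:fano} and~\ref{thm:weighted}.

\section{Preliminaries}
\label{sect:prelim}

\noindent\textbf{Notation:} All varieties are defined over $\C$. For a smooth projective surface $S$, we write $q=h^0(\Omega^1_S)$ and $\chi=\chi(\OO_S)=1-q+p_g$. We set $\zeta=e^{2\pi i/3}$.

\subsection{Hodge numbers and the Picard number}

The topological Euler characteristic of $S$ is $2-4q+2p_g+h^{1,1}$. By Noether's formula it also equals $12\chi-K_S^2$. Hence
\begin{equation}
\label{eq:h11}
h^{1,1}(S)=10\chi-K_S^2+2q.
\end{equation}

We use two classical facts from \cite[Chapter IV]{BHPV}. By the Hodge index theorem, a nonzero real $(1,1)$-class of square zero is never orthogonal to a real $(1,1)$-class of positive square. By the Castelnuovo--de Franchis theorem, if two linearly independent holomorphic $1$-forms on $S$ have zero wedge product, then $S$ has a morphism onto a curve of genus at least $2$.

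\begin{proposition}[{\cite[Propositions 2 and 3]{Beauville}}]
\label{prop:beauville}
\leavevmode
\begin{enumerate}
\item If an abelian variety is isogenous to a power of an elliptic curve with complex multiplication, then its $H^{1,1}$ is spanned by divisor classes.
\item If $S\dashrightarrow S'$ is a dominant rational map of smooth projective surfaces and $S$ has maximal Picard number, then so does $S'$.
\end{enumerate}
\end{proposition}

\subsection{Frames of elliptic curves}

Let $\omega$ be a nonzero holomorphic $1$-form on $S$. The real $(1,1)$-class $[i\omega\wedge\bar\omega]$ has square zero, and it has positive intersection with every ample class. We say that $\omega$ \textit{vanishes on} an irreducible curve $C$ if its pullback to the normalization of $C$ is zero. In that case
\begin{equation}
\label{eq:orthogonal}
C\cdot[\omega\wedge\bar\eta]=C\cdot[\eta\wedge\bar\omega]=0
\qquad\text{for all }\eta\in H^0(\Omega^1_S).
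\end{equation}

The irregularity may jump in an \'etale cover. An $E$-frame lets us control the Albanese variety of the cover without knowing its dimension.

\begin{lemma}
\label{lem:frame}
Suppose that $S$ has an $E$-frame. Then:
\begin{enumerate}
\item $S$ has no morphism onto a curve of genus at least $2$;
\item $\Alb(S)$ is isogenous to $E^q$;
\item every connected finite \'etale cover of $S$ has an $E$-frame.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $E_1,\ldots,E_m$ be the frame, and let $P$ be a combination of these curves with $P^2>0$. If a nonzero holomorphic $1$-form $\omega$ vanished on every $E_j$, then $[i\omega\wedge\bar\omega]$ would be orthogonal to $P$. The Hodge index theorem forbids this.

A morphism onto a curve of genus at least $2$ would contract every $E_j$. Pulling back a $1$-form from the curve would give such an $\omega$. This proves (1).

Let $B\subseteq\Alb(S)$ be the abelian subvariety generated by the images of the $E_j$, translated to pass through the origin. If $B\neq\Alb(S)$, then pulling back a $1$-form from $\Alb(S)/B$ again gives such an $\omega$. Thus $\Alb(S)$ is a quotient of $E_1\times\cdots\times E_m$, which proves (2).

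In a finite \'etale cover, every component of the preimage of $E_j$ is a smooth genus one curve isogenous to $E_j$. The pullback of $P$ has positive square, which proves (3).
\end{proof}

\section{Holomorphic one-forms and the Picard number}
\label{sect:criterion}

In this section, we account for the term $2q$ in \eqref{eq:h11} using one holomorphic $1$-form and one ample class. The argument extends the classical proof that $h^{1,1}\geq 2q-1$ on a surface with no pencil of genus at least $2$ \cite[Section IV.5]{BHPV}.

\begin{proposition}
\label{prop:forms}
Let $S$ be a smooth projective surface with no morphism onto a curve of genus at least $2$. Suppose that a nonzero holomorphic $1$-form $\omega$ vanishes on irreducible curves $C_1,\ldots,C_r$ with negative definite intersection matrix. Then $r\leq10\chi-K_S^2$. If equality holds, then $H^{1,1}(S)$ is spanned by the $C_j$, an ample class, and the pullback of $H^{1,1}(\Alb(S))$.
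\end{proposition}

\begin{proof}
Choose an ample class $h$ and a complement $W$ to $\C\omega$ in $H^0(\Omega^1_S)$. Consider a relation
\[
b\,h+\sum_{j=1}^r a_j[C_j]+[\omega\wedge\bar\eta]+[\theta\wedge\bar\omega]=0,
\]
where $b,a_j\in\C$, $\eta\in H^0(\Omega^1_S)$, and $\theta\in W$. We show that it is trivial.

The class $[i\omega\wedge\bar\omega]$ is orthogonal to every term but the first, and it pairs positively with $h$. Thus $b=0$. Next, intersect with each $C_j$. By \eqref{eq:orthogonal} and negative definiteness, all $a_j$ vanish. We are left with
\[
[\omega\wedge\bar\eta]+[\theta\wedge\bar\omega]=0.
\]
Multiplying this by $[\eta\wedge\bar\omega]$ and by $[\omega\wedge\bar\theta]$ gives, respectively,
\[
\int_S(\omega\wedge\eta)\wedge\overline{(\omega\wedge\eta)}=0,
\qquad
\int_S(\omega\wedge\theta)\wedge\overline{(\omega\wedge\theta)}=0.
\]
Hence $\omega\wedge\eta=\omega\wedge\theta=0$. By the Castelnuovo--de Franchis theorem, $\eta$ and $\theta$ are multiples of $\omega$. Since $\theta\in W$, we have $\theta=0$. Since $[\omega\wedge\bar\omega]\neq0$, we then have $\eta=0$.

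These classes therefore span a subspace of $H^{1,1}(S)$ of dimension
\[
1+r+q+(q-1)=r+2q.
\]
Comparing with \eqref{eq:h11} gives the inequality. When equality holds, the subspace is all of $H^{1,1}(S)$. Every holomorphic $1$-form on $S$ comes from $\Alb(S)$, so the last assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Since $f$ is nonconstant, some holomorphic $1$-form on $A$ has nonzero pullback $\omega$ to $S$. This form vanishes on the contracted curves $C_1,\ldots,C_r$. The inequality follows from Lemma~\ref{lem:frame}(1) and Proposition~\ref{prop:forms}.

Suppose that equality holds. By Lemma~\ref{lem:frame}(2) and Proposition~\ref{prop:beauville}(1), divisor classes span $H^{1,1}(\Alb(S))$. By Proposition~\ref{prop:forms}, they also span $H^{1,1}(S)$. So $S$ has maximal Picard number.

Now let $S'$ be a connected component of $S\times_AA'$, and let $n$ be the degree of the \'etale cover $S'\to S$. Each connected component $Z$ of $\bigcup C_j$ lies in a fiber of $f$. The cover is therefore trivial over $Z$, and the preimage of $Z$ consists of $n$ disjoint copies of $Z$ with the same intersection matrix. Thus $S'\to A'$ contracts $nr$ curves with negative definite intersection matrix, and
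\[
nr=n\bigl(10\chi(\OO_S)-K_S^2\bigr)=10\chi(\OO_{S'})-K_{S'}^2.
\]
By Lemma~\ref{lem:frame}(3), $S'$ has an $E$-frame, so the previous paragraph applies to $S'$.
\end{proof}

\section{Examples in every geometric genus}
\label{sect:main}

\subsection{Quadruple point configurations}
\label{subsect:double}

Let $A$ be an abelian surface. Let $D\subset A$ be a reduced union of smooth genus one curves whose singular locus consists of $t\geq1$ ordinary quadruple points. Each component of $D$ has square zero, and each singular point lies on $12$ ordered pairs of distinct components. Therefore
\begin{equation}
\label{eq:Dsquare}
D^2=12t.
\end{equation}

Suppose that $\OO_A(D)\cong L^{\otimes2}$ for a line bundle $L$. Let $\sigma\colon\wt A\to A$ be the blowup of the $t$ points, with exceptional curves $F_1,\ldots,F_t$. The strict transform of $D$ is a smooth member of $|2\wt L|$, where
\[
\wt L=\sigma^*L-2\sum F_j.
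\]
Let $\pi\colon S\to\wt A$ be the resulting double cover, and write $S=S(A,D,L)$. Each $G_j=\pi^{-1}(F_j)$ is a smooth genus one curve: it is the double cover of $F_j\cong\PP^1$ branched at the four tangent directions of $D$.

\begin{proposition}
\label{prop:double}
The surface $S=S(A,D,L)$ has $\chi=t/2$ and $K^2=4t$. It has maximal Albanese dimension, contains no rational curves, and has ample canonical class.

Suppose further that the components of $D$ and the curves $G_j$ are all isogenous to one elliptic curve $E$ with complex multiplication. Then $S$ has maximal Picard number, and $q(S)\leq4$.
\end{proposition}

\begin{proof}
We have $L^2=3t$ and $K_{\wt A}+\wt L=\sigma^*L-\sum F_j$. The formulas for double covers \cite[Section V.22]{BHPV} give
\[
\chi=\tfrac12\,\wt L\cdot(K_{\wt A}+\wt L)=\tfrac12(3t-2t)=\tfrac t2,
\qquad
K_S^2=2(K_{\wt A}+\wt L)^2=2(3t-t)=4t.
\]
The morphism $f=\sigma\circ\pi\colon S\to A$ has degree $2$, and the only curves it contracts are the $G_j$. A rational curve on $S$ would be contracted by $f$, so there are none. As $K_S^2>0$, it follows that $S$ is minimal of general type and has no $(-2)$-curves. Hence $K_S$ is ample.

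Now make the further assumption. The divisor $f^*D$ has positive square. It is supported on the $G_j$ and on the ramification curves of $\pi$, which are isomorphic to the components of $D$. These curves therefore form an $E$-frame. The $G_j$ are disjoint and have square $-2$, and their number is
\[
t=10\cdot\tfrac t2-4t=10\chi-K_S^2.
\]
By Theorem~\ref{thm:criterion}, $S$ has maximal Picard number.

Finally, decompose $H^0(\Omega^1_S)=V^+\oplus V^-$ under the covering involution. Invariant holomorphic forms descend to $\wt A$. Thus $\dim V^+=2$, and the invariant holomorphic $2$-forms span a line. The wedge product on $V^-$ takes values in this line. If $\dim V^-\geq3$, then two independent forms in $V^-$ have zero wedge product. This contradicts Lemma~\ref{lem:frame}(1) and the Castelnuovo--de Franchis theorem. So $q(S)\leq4$.
\end{proof}

\subsection{Pullbacks of Hirzebruch's configuration}

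Let $E=\C/\Z[\zeta]$, $\Lambda_0=\Z[\zeta]^2$, and $A_0=\C^2/\Lambda_0$. Consider the four linear forms
\begin{equation}
\label{eq:forms}
x,\qquad y,\qquad x-y,\qquad x+\zeta y.
\end{equation}
Since $1+\zeta$ is a unit, any two of them have determinant a unit in $\Z[\zeta]$, and so define an isomorphism $A_0\to E^2$. Their kernels are thus four copies of $E$, any two of which meet transversally at the origin and nowhere else. Let $D_0$ be the union of these four curves, as in \cite{Hirzebruch}.

The tangent directions at the origin are $x/y=0,\infty,1,-\zeta$. The number $-\zeta$ is a primitive sixth root of unity. Hence the double cover of $\PP^1$ branched at these points has $j$-invariant $0$, and is isomorphic to $E$.

As in \cite{PRR}, the curve $D_0$ becomes divisible by $2$ after an isogeny of degree $2$. Indeed, $D_0$ defines a polarization with $D_0^2/2=6$, which must have type $(1,6)$. Choose a symplectic basis $\lambda_1,\mu_1,\lambda_2,\mu_2$ of $\Lambda_0$ for its alternating form $\Phi$, with $\Phi(\lambda_1,\mu_1)=1$ and $\Phi(\lambda_2,\mu_2)=6$. Then $\Phi$ takes even values on
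\[
\Lambda_1=\langle2\lambda_1,\mu_1,\lambda_2,\mu_2\rangle.
\]
Let $D_1$ be the preimage of $D_0$ in $A_1=\C^2/\Lambda_1$. The class $\frac12[D_1]$ is integral of type $(1,1)$, and $\Pic^0(A_1)$ is divisible. So $\OO_{A_1}(D_1)$ has a square root $L_1$.

A subgroup $H\subset\Pic^0(A_1)$ of order $k$ corresponds to a sublattice $\Lambda_H\subseteq\Lambda_1$ of index $k$. The isogeny $p\colon A_H=\C^2/\Lambda_H\to A_1$ satisfies $p_*\OO_{A_H}=\bigoplus_{\alpha\in H}\alpha$. The curve $D_H=p^*D_1$ has ordinary quadruple points at the $2k$ points of $\Lambda_0/\Lambda_H$, and no other singularities. Set
\[
S_H=S(A_H,D_H,p^*L_1).
\]
All the hypotheses of Proposition~\ref{prop:double} hold. Thus \textit{every} $S_H$ has maximal Picard number, with $\chi=k$ and $K^2=8k$. It remains to control the irregularity and to count isomorphism classes.

\begin{claim}
\label{clm:q}
The square root $L_1$ can be chosen so that, for every $k\geq1$, at least $13k^3/15$ subgroups $H$ of order $k$ satisfy $q(S_H)=2$.
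\end{claim}

\begin{proof}
For a torsion point $\alpha\in\Pic^0(A_1)$, put
\[
m(\alpha)=h^1\bigl(\wt A_1,\wt L_1^{-1}\otimes\sigma^*\alpha\bigr).
\]
Pushing forward $\OO_{S_H}$, first to $\wt A_H$ and then to $\wt A_1$, gives
\[
q(S_H)=2+\sum_{\alpha\in H}m(\alpha).
\]
By Proposition~\ref{prop:double}, $q(S_H)\leq4$ for every finite subgroup $H$. Hence $m$ is nonzero at no more than two torsion points. Choose one of the sixteen $2$-torsion points $\beta$ with $m(\beta)=0$, and replace $L_1$ by $L_1\otimes\beta$. This translates $m$ by $\beta$, so now $m(0)=0$. Thus $q(S_H)=2$ whenever $H$ avoids a fixed set of at most two nonzero points.

This settles $k=1$, so let $k\geq2$. The number of cyclic subgroups of order $k$ in $\Pic^0(A_1)[k]\cong(\Z/k)^4$ is
\[
k^3\prod_{\ell\mid k}\bigl(1+\ell^{-1}+\ell^{-2}+\ell^{-3}\bigr)\geq k^3,
\]
where $\ell$ runs over primes. For each prime $\ell\mid k$, there are $1+\ell+\ell^2+\ell^3\geq15$ subgroups of order $\ell$, and $\mathrm{GL}_4(\Z/k)$ permutes them transitively. Each cyclic subgroup of order $k$ contains exactly one of them. A nonzero $k$-torsion point has a multiple of prime order, so it lies in at most $1/15$ of the cyclic subgroups of order $k$. The claim follows.
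\end{proof}

\begin{claim}
\label{clm:iso}
Among the subgroups $H$ with $q(S_H)=2$, at most $72$ give any one isomorphism class of surfaces.
\end{claim}

\begin{proof}
Suppose that $q(S_H)=2$. The degree $2$ morphism $S_H\to A_H$ factors as the Albanese map followed by an isogeny. The Albanese map is not birational, because $S_H$ is of general type. So the isogeny is an isomorphism.

An isomorphism $S_H\cong S_{H'}$ therefore induces an isomorphism of varieties $A_H\to A_{H'}$ taking the branch curve $D_H$ to $D_{H'}$. Its linear part $g\in\mathrm{GL}_2(\C)$ satisfies $g\Lambda_H=\Lambda_{H'}$. Comparing singular points gives $g\Lambda_0=\Lambda_0$. Comparing components shows that $g$ permutes the four lines defined by \eqref{eq:forms}.

Consider the group of all $g$ with these last two properties. Its scalars are the six units of $\Z[\zeta]$. Its image in $\mathrm{PGL}_2(\C)$ lies in the stabilizer of $\{0,\infty,1,-\zeta\}$, which has order $12$. So the group has order at most $72$, and there are at most $72$ possibilities for $\Lambda_{H'}$.
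\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $k=s-1$. By Claims~\ref{clm:q} and~\ref{clm:iso}, the surfaces $S_H$ with $|H|=k$ and $q=2$ fall into at least $13k^3/1080\geq k^3/84$ isomorphism classes. They have $p_g=\chi+1=s$, and \eqref{eq:h11} gives $h^{1,1}=2k+4=2s+2$. The remaining properties are part of Proposition~\ref{prop:double}.
\end{proof}

\begin{remark}
When $q(S_H)=2$, the N\'eron--Severi group of $S_H$ is spanned over $\mathbb Q$ by the $2k$ curves $G_j$ and the pullback of the rank $4$ N\'eron--Severi group of $A_H$. In contrast with Persson's examples, passing to the canonical model contracts no curves.
\end{remark}

\section{Smooth surfaces in abelian fivefolds}
\label{sect:fano}

Theorem~\ref{thm:criterion} also applies when $A$ is an elliptic curve. The contracted curves are then components of reducible fibers.

Let $Y$ be the Fano surface of lines on the cubic threefold $\{x_1^3+\cdots+x_5^3=0\}$. By Clemens and Griffiths \cite{CG}, it has $\chi=6$, $K^2=45$, and $q=5$, and its Albanese map is an embedding. We use the following results of Roulleau \cite[Theorem 2 and Section 3]{Roulleau}, in which $E=\C/\Z[\zeta]$ and $e_1,\ldots,e_5$ is the basis dual to $x_1,\ldots,x_5$.
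\begin{enumerate}
\item The surface $Y$ contains $30$ smooth curves $E_{ij}^\beta\cong E$, indexed by $1\leq i<j\leq5$ and $\beta^3=1$. Each has square $-3$. Two distinct curves $E_{ij}^\beta$ and $E_{kl}^\gamma$ have intersection number $1$ if $\{i,j\}\cap\{k,l\}=\emptyset$, and $0$ otherwise.
\item Let $\ell$ be a nonzero $\Z[\zeta]$-linear combination of the forms $x_i-\beta x_j$. Then there is a morphism $\gamma_\ell\colon Y\to E$ whose restriction to $E_{ij}^\beta$ has degree $|\ell(e_i-\beta e_j)|^2$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:fano}]
Each of the $30$ curves meets nine others, so their sum has square $30(9-3)>0$. They therefore form an $E$-frame.

Apply (2) to
\[
\ell=(x_1-\zeta x_5)-(x_1-x_5)=(1-\zeta)x_5.
\]
The morphism $\gamma_\ell$ is nonconstant and contracts the $18$ curves $E_{ij}^\beta$ with $j\leq4$. Let $f\colon Y\to B$ be the morphism with connected fibers in its Stein factorization. The curve $B$ dominates $E$, so it has genus one by Lemma~\ref{lem:frame}(1).

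The $18$ curves form three disjoint configurations, one for each partition of $\{1,2,3,4\}$ into two pairs. The dual graph of each configuration is the complete bipartite graph $K_{3,3}$. Since every curve has square $-3$, the intersection matrix is the negative of the Laplacian of this connected graph. Deleting one curve makes it negative definite. We obtain $15$ curves contracted by $f$ with negative definite intersection matrix, and
\[
15=10\cdot6-45=10\chi(\OO_Y)-K_Y^2.
\]

Choose an isogeny $B'\to B$ of degree $n$, and set $Y_n=Y\times_BB'$. This surface is connected because $f$ has connected fibers. It has $\chi=6n$ and $K^2=45n$, and it has maximal Picard number by Theorem~\ref{thm:criterion}. It is of general type, being an \'etale cover of $Y$.

Finally, $f$ factors through the embedding $Y\hookrightarrow\Alb(Y)$. So $Y_n$ embeds in a connected component of $\Alb(Y)\times_BB'$. That component is a finite \'etale cover of $\Alb(Y)$, and hence an abelian fivefold.
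\end{proof}

\section{Weighted hypersurfaces of general type}
\label{sect:weighted}

To obtain hypersurfaces, we apply Proposition~\ref{prop:double} to a configuration pulled back from $\PP^2$. We use a translate of Holzapfel's configuration of eight elliptic curves over the Gaussian integers \cite{Holzapfel}.

Put $c=(1+i)/2$ and $P=\{1/2,i/2\}\subset\C/\Z[i]$. Let $\Delta\subset(\C/\Z[i])^2$ be the union of the eight curves given by
\[
y=i^kx+c\quad(0\leq k\leq3),\qquad x\in P,\qquad y\in P.
\]

\begin{lemma}
\label{lem:gauss}
The singular points of $\Delta$ are $(0,c)$, $(c,0)$, and the four points of $P\times P$. Each is an ordinary quadruple point, and the double cover of $\PP^1$ branched at its tangent directions is isomorphic to $\C/\Z[i]$.
\end{lemma}

\begin{proof}
For $k\neq k'$, the element $i^k-i^{k'}$ divides $2$ in $\Z[i]$. It follows that any point on two of the eight curves is a $2$-torsion point $(x,y)$.

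If $x\in\{0,c\}$, then $ix=x$. All four graphs pass through $(x,x+c)$, and no other component does. The other points with this value of $x$ lie on at most one component.

If $x\in P$, then $-x=x$ and $ix=x+c\in P$. Two graphs pass through $(x,x+c)$, and the other two pass through $(x,x)$. Each of these points also lies on one horizontal and one vertical component. The other points with this value of $x$ lie only on the vertical component.

The slopes at a singular point are thus $\{\pm1,\pm i\}$, $\{0,\infty,\pm1\}$, or $\{0,\infty,\pm i\}$. Each quadruple is harmonic, so the associated double cover has $j$-invariant $1728$.
\end{proof}

Fix $n\geq1$ and set $N=4n^2$. Let $E=\C/2n\Z[i]$ and $A=E^2$. Let $D\subset A$ be the preimage of $\Delta$ under the natural isogeny of degree $N^2$. It has $6N^2$ ordinary quadruple points.

The group $\Gamma$ of order $8$ generated by $(x,y)\mapsto(-x,y)$ and $(x,y)\mapsto(y,x)$ acts on $A$ and preserves $D$. The quotient is
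\[
A/\Gamma=\operatorname{Sym}^2\bigl(E/\{\pm1\}\bigr)\cong\PP^2.
\]
Write $\varphi\colon A\to\PP^2$ for the quotient map, and let $B=\varphi(D)$.

\begin{claim}
\label{clm:plane}
We have $D=\varphi^*B$. The curve $B$ has degree $12n^2$, and its singularities are $12n^4-6n^2$ ordinary quadruple points and $12n^2$ tacnodes.
\end{claim}

\begin{proof}
The fixed curves of the reflections in $\Gamma$ are given by $x\in E[2]$, $y\in E[2]$, and $y=\pm x$. Here $E[2]=n\Z[i]/2n\Z[i]$ maps to $0\in\C/\Z[i]$. None of these curves is a component of $D$, so $D=\varphi^*B$. By \eqref{eq:Dsquare}, we have $8(\deg B)^2=D^2=72N^2$. Hence $\deg B=3N=12n^2$.

Every nontrivial subgroup of $\Gamma$ either contains $-1$ or is generated by one reflection. The fixed points of $-1$ map to $(0,0)\notin\Delta$. So a point of $D$ has stabilizer either trivial or generated by a reflection.

In the second case, choose linear coordinates $(u,v)$ at the point in which the reflection is $v\mapsto-v$. The quotient has local coordinates $u$ and $z=v^2$, and $v=0$ is not a branch of $D$. At a smooth point, $D$ must be $\{u=0\}$, so $B$ is smooth. At a quadruple point, at most one branch is invariant and the others are exchanged in pairs, so none is invariant. Then $B$ has local equation $(z-au^2)(z-bu^2)=0$ with $a\neq b$, which defines a tacnode.

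By Lemma~\ref{lem:gauss}, there are $4N$ quadruple points of $D$ with $x\in E[2]$, another $4N$ with $y\in E[2]$, and $2N$ on each of the curves $y=\pm x$. These $12N$ points form orbits of size $4$ and give $3N=12n^2$ tacnodes. The others form free orbits and give $(6N^2-12N)/8=12n^4-6n^2$ ordinary quadruple points.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weighted}]
Let $b(x_0,x_1,x_2)$ be an equation of $B$, and define
\[
X=\{w^2=b(x_0,x_1,x_2)\}\subset\PP(1,1,1,6n^2).
\]
This hypersurface misses the only singular point of the ambient space, so it is well-formed. By Claim~\ref{clm:plane}, its singularities are points of type $A_3$ over the tacnodes of $B$ and simple elliptic points of type $\wt E_7$ over the quadruple points.

On passing to the minimal resolution $\wt X$, the $A_3$ points leave $\chi$ and $K^2$ unchanged. Each $\wt E_7$ point lowers $\chi$ by $1$ and $K^2$ by $2$ \cite[Section V.22]{BHPV}. Therefore
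\begin{align*}
\chi(\OO_{\wt X})&=2+3n^2(6n^2-3)-(12n^4-6n^2)=6n^4-3n^2+2,\\
K_{\wt X}^2&=2(6n^2-3)^2-2(12n^4-6n^2)=48n^4-60n^2+18.
\end{align*}
Since $p_g\geq\chi-1>0$ and $K^2>0$, the surface $\wt X$ is of general type.

Finally, $L=\varphi^*\OO_{\PP^2}(6n^2)$ is a square root of $\OO_A(D)$. The components of $D$ are isogenous to $\C/\Z[i]$. By Lemma~\ref{lem:gauss} and Proposition~\ref{prop:double}, the surface $S(A,D,L)$ has maximal Picard number. It is birational to $A\times_{\PP^2}X$, so it dominates $\wt X$. By Proposition~\ref{prop:beauville}(2), $\wt X$ has maximal Picard number.
\end{proof}

\end{document}
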